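\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\J{\mathcal{J}}
\def\O{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Non-rigid Fano hypersurfaces have exponential codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note shows that the hypersurfaces of degree $N$ in $\P^N$ that are not
birationally superrigid form a locus whose codimension grows exponentially with $N$,
and determines this codimension up to a factor $O(N)$ for hypersurfaces with isolated singularities.
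\end{abstract}

\maketitle

Smooth complex hypersurfaces of degree $N \ge 4$ in $\P^N$ are birationally superrigid
(see \cite{dF16}, and \cite{Kol19} for the history), but singular ones need not be.
Eckl and Pukhlikov \cite{EP14} took up the problem of estimating the codimension of the exceptions
in the parameter space $\cP_N := |\O_{\P^N}(N)|$. They obtained a lower bound quadratic in $N$,
and expected that it could be considerably sharpened. The best bound we know of is
$\binom{N-1}{2}+1$ for $N \ge 8$ \cite{Puk23}. Estimates of this kind control the dimension of the base in the
construction of birationally rigid fiber spaces in \cite{Puk15}, where the bound is again quadratic.

Worse singularities have been allowed under local restrictions.
The results of \cite{dF17} cover isolated singularities whose Tyurina numbers are of order $\sqrt N$.
For large $N$, those of \cite{LZ21} cover ordinary points of multiplicity at most $N-6$, as well as
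other singularities with sufficiently smooth tangent cones.

Here we prove that the order of growth of the codimension is exponential.
No condition is imposed on multiplicities or tangent cones.
We write $a_E$ for log discrepancies and $e_P$ for multiplicities. A pair is \emph{canonical} if
$a_E \ge 1$ for all exceptional $E$, and a Fano variety $X$ is \emph{divisorially canonical} if
$(X,\Delta)$ is canonical for every effective $\Delta \sim_{\mathbb Q} -K_X$.

\begin{thmA}
\leavevmode
\begin{enumerate}
\item[(a)]
For $N$ sufficiently large, there is a closed subset of $\cP_N$ of codimension at least $2^N$
outside of which every hypersurface is factorial, terminal, birationally superrigid, K-stable, and
divisorially canonical.
\item[(b)]
Let $N \ge 28$. If $X \in \cP_N$ has isolated singularities, each of Milnor number at most
$\frac12(N-10)^{N-1}$, then $X$ is factorial, terminal, birationally superrigid, and K-stable.
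Moreover, the closure of the set of hypersurfaces with isolated singularities that are not birationally superrigid
has codimension at least
\[
\frac{1}{N-1}\binom{2N-11}{N-1}.
\]
\end{enumerate}
\end{thmA}

For comparison, $\dim \cP_N = \binom{2N}{N}-1 < 4^N$. Both bounds in (b) are optimal up to a factor
$O(N)$ (see Remark~\ref{r:sharp}).

The Mather log discrepancy of a divisor over a hypersurface is the sum of its log discrepancy and its
order along the Jacobian ideal. If the second term is a large part of the sum, we show that
the equation satisfies exponentially many conditions. If it never is, then a maximal singularity
yields a multiplier ideal whose colength is too large for Nadel's vanishing theorem.
Applying vanishing to the doubled boundary is a technique of de Fernex \cite{dF16}, and we use it in the
form given by Zhuang \cite{Zhu20} and Liu--Zhuang \cite[Theorem~1.6]{LZ21}. Mather discrepancies
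were applied to singular Fano hypersurfaces in \cite{dF17}.

\begin{proof}
Let $Y \subset \P^{m+1}$ be a normal hypersurface with equation $F$, and let $\Jac_Y \subset \O_Y$ be the ideal generated
by the partial derivatives of $F$. The Mather log discrepancy of a prime divisor $E$ over $Y$ is
\[
\widehat a_E(Y) := a_E(Y) + \val_E(\Jac_Y).
\]
The projection $\pi \colon Y \to \P^m$ from a point $O \notin Y$ is finite, and its ramification divisor $R_O$ is cut out
by the polar form $\partial_O F$. The restriction of $\val_E$ to the function field of $\P^m$ is a multiple $b\val_{E'}$
of a divisorial valuation, and the Hurwitz formula gives
$a_E(Y) + \val_E(R_O) = b\,a_{E'}(\P^m) > 0$. Therefore
\begin{equation}\label{eq:proj}
\lct_Q(\fa)\cdot\val_E(\fa) \le a_E(Y) + \val_E(R_O)
\end{equation}
for every closed point $Q$ in the center of $E'$ and every nonzero proper ideal $\fa \subset \O_{\P^m,Q}$.
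If $O$ is general with respect to $E$, the right hand side equals $\widehat a_E(Y)$.
Taking for $\fa$ the maximal ideal, we get
\begin{equation}\label{eq:point}
m\val_E(\fm_P) \le \widehat a_E(Y) \quad\text{for every closed point $P \in Y$.}
\end{equation}

We will combine \eqref{eq:proj} with the following count. The reduction to monomial ideals is that of \cite{dFEM04},
and the resulting colength bound for $l=m$ appears in \cite[no.~57]{Kol19}.

\begin{lem}\label{l:count}
Let $l$ be a positive integer, and let $\fa \subset \O_{\A^m,0}$ be an ideal with $\lct_0(\fa) < m/l$.
Then the polynomials of degree at most $l$ span a subspace of $\O_{\A^m,0}/\fa$ of dimension at least
$\frac1m\binom{m+l}{m}$.
\end{lem}

\begin{proof}
Adding a high power of the maximal ideal to $\fa$ preserves the hypothesis, so we may regard $\fa$ as an ideal of the
polynomial ring cosupported at the origin. Let $\fa_0$ be its initial ideal for some monomial order.
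By semicontinuity, $\lct_0(\fa_0) < m/l$. By \cite{How01}, the point $(l/m,\dots,l/m)$ then lies outside the Newton
polyhedron of $\fa_0$. Thus there are real numbers $w_i \ge 0$ such that
\[
\sum w_iu_i > \frac lm \sum w_i
\]
for the exponent $u$ of every monomial in $\fa_0$.

If $u$ is any exponent of degree at most $l$, then the average of $\sum w_iu_i$ over the $m$ cyclic shifts of $u$ is at most
$\frac lm\sum w_i$. Hence one of the shifts gives a monomial outside $\fa_0$. There are at least $\frac1m\binom{m+l}{m}$
cyclic orbits, and the monomials outside $\fa_0$ are linearly independent modulo $\fa$.
\end{proof}

For an arbitrary hypersurface $Y \subset \P^{m+1}$ of degree $d$, possibly non-reduced, let $\overline J \subset \O_{\P^{m+1}}$
be the integral closure of the ideal sheaf $J$ generated by the partial derivatives of its equation, and set
\[
\gamma(Y) := h^0(\P^{m+1},\O(d)) - h^0(\P^{m+1},\overline J(d)).
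\]
The next lemma is a form of Teissier's idealistic Bertini theorem \cite{Tei77}.

\begin{lem}\label{l:bertini}
For every $g$, the closure of the set $\{Y \mid \gamma(Y) \ge g\}$ has codimension at least $g$ in $|\O_{\P^{m+1}}(d)|$.
\end{lem}

\begin{proof}
It suffices to show that $\gamma(Y) \le \codim T$ for a general member $Y$ of any irreducible closed subset
$T \subset |\O_{\P^{m+1}}(d)|$. Let $U$ be a smooth dense open subset of the affine cone over $T$, let $\Phi$ be the universal equation on
$\P^{m+1}\times U$, and let $W \to \P^{m+1}\times U$ be a log resolution of $\{\Phi=0\}$.
After shrinking $U$, we may assume that $W \to U$ is smooth, that its fibers map birationally onto $\P^{m+1}$, and that
the support of $\{\Phi=0\} \subset W$ has relative simple normal crossings.

Let $F \in U$, and let $G$ be a form in the tangent space $T_FU$. Extend $G$ to a vector field on $U$ near $F$.
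Locally on $W$, it lifts to a vector field $\xi$ tangent to all components of $\{\Phi=0\}$, so that
$\xi(\Phi) = h\Phi$ with $h$ regular. Let $y_i$ be affine coordinates on $\P^{m+1}$. On the fiber $W_F$, the chain rule gives
\[
G = hF - \sum_i \xi(y_i)\frac{\partial F}{\partial y_i} \in J\cdot\O_{W_F}.
\]
Since $W_F \to \P^{m+1}$ is proper and birational, $G$ is a section of $\overline J(d)$.
\end{proof}

\begin{lem}\label{l:gamma}
Suppose that $1 \le j \le m \le d$ and $\gamma(Y) < \frac1m\binom{m+j}{m}$. Then $\dim\Sing Y < j$.
If $Y$ is normal, then
\[
\val_E(\Jac_Y) \le \frac jm\,\widehat a_E(Y)
\]
for every prime divisor $E$ over $Y$.
\end{lem}

\begin{proof}
The sections of $\overline J(d)$ vanish on $\Sing Y$. A projective variety of dimension $j$ has a finite linear projection onto $\P^j$,
so it imposes at least $\binom{d+j}{j} \ge \binom{m+j}{m}$ conditions on forms of degree $d$. This proves the first assertion.

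Suppose that the second one fails for some $E$. Take a general projection $\pi\colon Y \to \P^m$, a closed point $Q$ in the image of the center
of $E$, and affine coordinates centered at $Q$. By \eqref{eq:proj}, the ideal
\[
\fa := \{f \in \O_{\P^m,Q} \mid \val_E(f) \ge \val_E(\Jac_Y)\}
\]
has $\lct_Q(\fa) < m/j$. Lemma~\ref{l:count} provides a space of polynomials of degree at most $j$, of dimension at least
$\frac1m\binom{m+j}{m}$, that meets $\fa$ only in zero. Homogenize these polynomials to degree $d$ and view them as forms on $\P^{m+1}$.
Each nonzero one has order less than $\val_E(\Jac_Y)$ along $E$, so it is not a section of $\overline J(d)$.
This contradicts the bound on $\gamma(Y)$.
\end{proof}

We turn to divisors on a smooth hypersurface $V \subset \P^{p+1}$ of degree at least $2$ and dimension $p \ge 3$.
By \cite[Proposition~5]{Puk02a}, a divisor $D \in |\O_V(r)|$ satisfies $e_x(D) \le r$ at all but finitely many points $x$.
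We need a tangential version of Pukhlikov's cone argument.

\begin{lem}\label{l:smooth}
Let $D \in |\O_V(r)|$ be either a prime divisor with $r \ge 2$, or a sum of two distinct hyperplane sections.
Then $(V,\frac2rD)$ is log canonical outside a closed set of dimension at most $2$.
\end{lem}

\begin{proof}
The Gauss map of $V$ is finite. Hence, for any linear space $L \subset \P^{p+1}$ of codimension two, the points of $V$ whose tangent hyperplane
contains $L$ form a set of dimension at most one. A sum of two distinct hyperplane sections has simple normal crossings outside such a set.
We may thus assume that $D$ is prime.

For $x \in V$ and a hyperplane $L \subset T_xV$, let $w_{x,L}$ be the valuation obtained by blowing up $x$ and then the hyperplane $\P(L)$ in the
exceptional divisor. It is monomial with weights $(2,1,\dots,1)$ in any local coordinates whose first member has differential vanishing on $L$.
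In particular, $D$ has order at least $w_{x,L}(D)$ along every arc through $x$ whose tangent vector lies in $L$.
The set
\[
\Sigma := \{(x,L) \mid w_{x,L}(D) > r\}
\]
is closed in the projectivized cotangent bundle, being locally defined by the vanishing of Taylor coefficients.
If $e_x(D) \le r$ and $(x,L) \in \Sigma$, then $L$ is a component of the tangent cone of $D$, so the fiber of $\Sigma$ over such a point $x$ is finite.

We first check that this fiber is nonempty if $e_x(D) \le r$ and $(V,\frac2rD)$ is not log canonical at $x$ (compare \cite{Puk05}).
Choose a rational $\lambda < 2/r$ such that $(V,\lambda D)$ is not log canonical at $x$, and put $b := \lambda e_x(D) < 2$.
Let $V' \to V$ be the blow-up of $x$, with exceptional divisor $E$, and put $B := \lambda D' + (b-1)E$, where $D'$ is the proper transform of $D$.
Let $S \subset V$ be a general surface section through $x$, with proper transform $S'$.
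The pair $(S,\lambda D|_S)$ is not log canonical at $x$, and $(S',B|_{S'})$ is its crepant pullback.
The coefficients of $B|_{S'}$ are less than one, so its non-klt locus is finite. By the connectedness theorem \cite[Theorem~5.48]{KM98},
this locus meets the line $E \cap S'$ in exactly one point. By Bertini's theorem, the non-klt locus of $(V',B)$ therefore meets a general line of $E$
in exactly one point, and so contains a hyperplane $\P(L) \subset E$. The multiplicity of $B$ along $\P(L)$ is at least one.
This says that $\lambda w_{x,L}(D) \ge 2$, and hence $(x,L) \in \Sigma$.

Suppose now that the lemma fails. Then $\Sigma$ has an irreducible component $\Sigma_0$ whose image in $V$ has dimension at least $3$.
We identify each $L$ with the corresponding linear subspace of codimension two in $\P^{p+1}$.
We claim that $V \cap L \subset D$ whenever $(x,L) \in \Sigma_0$ and $e_x(D) \le r$.

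Assume that $y \in V \cap L$ is not in $D$. The line through $x$ and $y$ does not lie in $V$, since otherwise $D$ would have order greater than $r$
on it at $x$ and would contain it. Pick a point $O \notin V$ on this line. Containing $O$ imposes two local equations on a linear space of codimension two.
We can thus find a smooth connected projective curve $T$ and a nonconstant map $t \mapsto (x(t),L(t)) \in \Sigma_0$, passing through $(x,L)$, such that $O \in L(t)$ for all $t$.
The map $x(t)$ is nonconstant because the fiber of $\Sigma$ over $x$ is finite.

Let $M$ be the pullback of $\O_V(1)$ to $T$, and let $u$ be the tautological section on the total space of $M$.
The formula $x(t)+uO$ maps this total space to $\P^{p+1}$. As $O \notin V$, the inverse image of $V$ is defined by a monic polynomial in $u$,
so it is a curve finite over $T$. Let $C$ be the normalization of a component through the point corresponding to $y$, and let $f$ be a form of degree $r$ cutting out $D$.
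On $C$, the functions $u$ and $f(x(t)+uO)$ are nonzero sections of $M|_C$ and $M|_C^{\otimes r}$.

Near a zero of $u$, take affine linear functions $z=(z_1,\dots,z_p)$ that are local analytic coordinates on $V$. In these coordinates the point $x(t)+uO$ is
\[
z(x(t)) + \sigma v(t),
\]
where $\sigma$ is $u$ times a unit and $v(t)$ is a tangent vector lying in $L(t)$.
Regard $f(z(x(t))+\sigma v(t))$ as a function of two independent variables $t$ and $\sigma$. It vanishes to order at least $r+1$ in $\sigma$ for each $t$,
so it is divisible by $\sigma^{r+1}$. Summing over the zeros of $u$ on $C$, we obtain $r\deg M|_C \ge (r+1)\deg M|_C$.
This is impossible since $\deg M|_C > 0$, and the claim follows.

As $V$ contains no linear space of dimension $p-1$, the sections $V \cap L$ form a flat family, and the inclusion $V \cap L \subset D$ extends to all of $\Sigma_0$.
By the first paragraph, the spaces $L$ occurring in $\Sigma_0$ form an irreducible family of dimension at least $2$.
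Their union $\Lambda$ satisfies $V \cap \Lambda \subset D$, so it is a hypersurface. Infinitely many of them pass through a general point of $\Lambda$, and
these all lie in the tangent hyperplane there. Thus $\Lambda$ is a hyperplane, and the prime divisor $D$ is a hyperplane section, contrary to $r \ge 2$.
\end{proof}

Set $n := N-1$. For the next two lemmas, we fix integers $k \ge 3$ and $l \ge 1$ such that, with $m := n-k$,
\begin{equation}\label{eq:num}
2l \le m \quad\text{and}\quad \binom{m+l}{m} \ge (k+2)\binom{m+k+2}{m}.
\end{equation}
These force $l \ge 6$ and $m \ge 12$. We also fix $X \in \cP_N$ such that
\begin{equation}\label{eq:sing}
\dim\Sing X \le k-3 \quad\text{and}\quad \val_E(\Jac_X) \le \frac{m-l}{n}\,\widehat a_E(X) \ \text{ for all $E$ over $X$.}
\end{equation}
The affine cone over $X$ is smooth in codimension three. By \cite[XI, Corollaire~3.14]{SGA2}, $X$ is then factorial, with class group generated by
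$\O_X(1) = \O_X(-K_X)$.

\begin{lem}\label{l:can}
Let $D \in |\O_X(r)|$ be either a prime divisor with $r \ge 2$, or a sum of two distinct hyperplane sections.
Then $(X,\frac1rD)$ is canonical.
\end{lem}

\begin{proof}
Put $\Delta := \frac1rD$. A general linear section $V \subset X$ of codimension $k-2$ is smooth, and $D|_V$ is as in Lemma~\ref{l:smooth}.
By that lemma and inversion of adjunction, $(X,2\Delta)$ is log canonical outside a closed set of dimension at most $k$.
Likewise, the smooth points of $X$ where $\Delta$ has multiplicity greater than one form a set of dimension at most $k-2$.
The pair $(X,\Delta)$ is canonical at all other smooth points.

Suppose that $a_E(X,\Delta) < 1$ for some exceptional $E$, with center $Z$. By the above, $\dim Z \le k-2$. Let $P \in Z$ be a general point.
On a log resolution, blow up a component of the fiber of $E$ over $P$. This gives a divisor with center $P$ and log discrepancy
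$a_E(X,\Delta)+\dim Z < k$. Consequently, $(X,\Delta+H_1+\dots+H_k)$ is not log canonical at $P$ for any hyperplane sections $H_1,\dots,H_k$ through $P$.

Let $c := l/(m-l)$, and note that $c \le 1$. By \eqref{eq:point} and \eqref{eq:sing}, every prime divisor $G$ over $X$ satisfies
\[
a_G(X) - c\val_G(\Jac_X) - k\val_G(\fm_P) \ge \Big(1 - (1+c)\frac{m-l}{n} - \frac kn\Big)\widehat a_G(X) = 0.
\]
Thus $(X,\Jac_X^c\cdot\fm_P^k)$ is log canonical. The polar forms generate $\Jac_X$ and $c \le 1$, so
$(X,cR_O;\fm_P^k)$ is log canonical for a general point $O \in \P^N$.
The line through $P$ and $O$ is not in the tangent cone of $X$ at $P$. Hence the linear forms vanishing on it generate an ideal of $\O_{X,P}$
with integral closure $\fm_P$. If $H_1,\dots,H_k$ are cut out by general hyperplanes containing this line, it follows that
$(X,cR_O+H_1+\dots+H_k)$ is log canonical near $P$.

Let $Y := H_1\cap\dots\cap H_k$, a hypersurface of degree $N$ in a linear space $\P^{m+1}$ containing $O$.
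The $H_i$ move in a linear system with finite base locus. By Bertini's theorem, $Y$ and the intermediate sections are normal, and outside a finite set
$Y$ is smooth and $(Y,2\Delta|_Y)$ is log canonical. Adjunction shows that $(Y,cR_O|_Y)$ is log canonical near $P$, while its inverse \cite{Kaw07}
shows that $(Y,\Delta|_Y)$ is not log canonical at $P$. So there are a prime divisor $G$ over $Y$ with center $P$ and a rational number $0<\lambda<1$ such that
\begin{equation}\label{eq:G}
c\val_G(R_O|_Y) \le a_G(Y) < \lambda\val_G(\Delta|_Y).
\end{equation}

The multiplier ideal $\J := \J(Y,2\lambda\Delta|_Y)$ has finite cosupport, and we bound its colength from both sides.
Since $\omega_Y = \O_Y(k-1)$, Nadel's vanishing theorem \cite[Theorem~9.4.17]{Laz04} gives $H^1(Y,\J(k+1)) = 0$. Therefore
\begin{equation}\label{eq:upper}
h^0(\O_Y/\J) \le h^0(Y,\O_Y(k+1)) \le \binom{m+k+2}{m+1} = \frac{k+2}{m+1}\binom{m+k+2}{m}.
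\end{equation}

For the lower bound, let $\pi\colon Y \to \P^m$ be the projection from $O$. Its ramification divisor is $R_O|_Y$.
As $a_G(Y)+\val_G(R_O|_Y) > 0$, we see from \eqref{eq:G} that $a_G(Y) > 0$. Let
\[
\fa := \{f \in \O_{\P^m,\pi(P)} \mid \val_G(f) > a_G(Y)\}.
\]
By \eqref{eq:proj} and \eqref{eq:G}, we have $\lct_{\pi(P)}(\fa) < 1+1/c = m/l$. Every $f \in \J\cdot\O_{Y,P}$ satisfies
\[
\val_G(f) > 2\lambda\val_G(\Delta|_Y) - a_G(Y) > a_G(Y),
\]
so functions that are linearly independent modulo $\fa$ pull back to functions that are linearly independent modulo $\J$.
Lemma~\ref{l:count} and \eqref{eq:num} now give
\[
h^0(\O_Y/\J) \ge \frac1m\binom{m+l}{m} \ge \frac{k+2}{m}\binom{m+k+2}{m},
\]
which contradicts \eqref{eq:upper}.
\end{proof}

\begin{lem}\label{l:rigid}
$X$ is terminal, birationally superrigid, and K-stable.
\end{lem}

\begin{proof}
Let $E$ be an exceptional divisor over $X$. By Lemma~\ref{l:can}, a prime divisor $D \in |\O_X(r)|$ with $\val_E(D) > r(a_E(X)-1)$ must be a hyperplane section,
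and there is at most one such divisor. If a linear system $\cH \subset |\O_X(r)|$ has $\val_E(\cH) > r(a_E(X)-1)$, then each of its members has a component of this kind,
so $\cH$ has a fixed component. Thus $(X,\frac1r\cH)$ is canonical for every mobile $\cH$.
Taking $\cH$ through the center of $E$, we get $a_E(X) > 1$, so $X$ is terminal.
By the Noether--Fano criterion \cite[Theorem~1.26]{CS08}, the canonicity of all these pairs means that $X$ is birationally superrigid.

By \cite[Theorem~1.2]{SZ19}, a birationally superrigid Fano variety is K-stable if $(X,\frac12\Delta)$ is klt for every effective $\Delta \sim_{\mathbb Q} -K_X$.
By convexity it suffices to check this for $\Delta = \frac1rD$ with $D$ prime. Both for $r \ge 2$ and for $r=1$, it follows from Lemma~\ref{l:can}.
\end{proof}

It remains to choose $k$ and $l$. For (a), take
\[
j := \lceil 3n/10\rceil, \qquad k := j+2, \qquad l := \lfloor m/2\rfloor.
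\]
For large $n$ we have $j \le m-l$, and $l-k-2$ is asymptotic to $n/20$. Since $(m+i)/i \ge 3$ for $i \le l$, the ratio
$\binom{m+l}{m}/\binom{m+k+2}{m}$ is at least $3^{l-k-2}$, so \eqref{eq:num} holds for large $n$.
By Stirling's formula, the $n$-th root of $\frac1n\binom{n+j}{n}$ tends to $1.3^{1.3}/0.3^{0.3} > 2.01$. Hence $\frac1n\binom{n+j}{n} \ge 2^N$ for large $N$.
By Lemma~\ref{l:gamma}, every $X \in \cP_N$ with $\gamma(X) < 2^N$ then satisfies \eqref{eq:sing}. By Lemma~\ref{l:bertini},
Lemmas~\ref{l:can} and~\ref{l:rigid} therefore apply outside a closed set of codimension at least $2^N$.

For divisorial canonicity, we must also control single hyperplane sections. Let $H \subset \P^{N-1}$ be a hypersurface of degree $N$ with
\[
\gamma(H) < g := \frac{1}{N-2}\binom{2N-5}{N-2}.
\]
Apply Lemma~\ref{l:gamma} in dimension $N-2$, with $N-3$ in place of $j$. It shows that $H$ is normal and that $a_E(H) \ge \widehat a_E(H)/(N-2) > 0$ for all $E$, so $H$ is klt.
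Restriction of forms to a fixed hyperplane is a linear surjection, and hyperplanes depend on $N$ parameters. By Lemma~\ref{l:bertini}, all hyperplane sections $H$ of $X$ are
thus klt when $X$ lies outside a closed set of codimension at least $g-N$, and $g-N \ge 2^N$ for large $N$.
For such $X$, the pairs $(X,H)$ are purely log terminal \cite[Theorem~5.50]{KM98}, hence canonical because $K_X+H$ is Cartier.
Together with Lemma~\ref{l:can} and convexity, this proves (a).

For (b), take $k := 3$ and $l := 6$, so that $m = N-4$ and $m-l = N-10$. Then \eqref{eq:num} reduces to $(m+6)/6 \ge 5$, that is, to $N \ge 28$.
The codimension bound follows from Lemmas~\ref{l:bertini}, \ref{l:gamma} and~\ref{l:rigid}, with $j = N-10$.

Finally, suppose that the Milnor numbers of $X$ are bounded as in (b). Let $E$ be a divisor with $t := \val_E(\Jac_X) > 0$, so that its center is a singular point $P$.
For a general projection $\pi\colon X \to \P^n$ and $q \ge 1$, let $\fa_q \subset \O_{\P^n,\pi(P)}$ be the ideal of functions of order at least $qt$ along $E$.
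By \cite[Theorem~1.1]{dFEM04} and \eqref{eq:proj}, its colength is at least
\[
\frac{1}{n!}\Big(\frac{n}{\lct(\fa_q)}\Big)^n \ge \frac{q^n}{n!}\Big(\frac{nt}{\widehat a_E(X)}\Big)^n.
\]
The colength of $\Jac_X^q$ in $\O_{X,P}$ is at least that of $\fa_q$. So the Hilbert--Samuel multiplicity of $\Jac_X$ at $P$ is at least $(nt/\widehat a_E(X))^n$.
By \cite[Chapter~II]{Tei73}, this multiplicity equals $\mu+\mu'$, where $\mu$ is the Milnor number of $X$ at $P$ and $\mu' \le \mu$ is that of a general hyperplane section through $P$.
As $2\mu \le (N-10)^n$, we get $nt \le (N-10)\,\widehat a_E(X)$. Thus \eqref{eq:sing} holds, and Lemma~\ref{l:rigid} completes the proof.
\end{proof}

The two remarks below concern the sharpness of the theorem and its use for fiber spaces.

\begin{rmk}\label{r:sharp}
A general member of $\cP_N$ with a point of multiplicity $N-2$ has an isolated singularity of Milnor number $(N-3)^N$.
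It is not birationally superrigid, since projection from this point gives a non-regular birational involution (see \cite{Puk02b}).
So the bound on Milnor numbers in (b) cannot be improved by more than a factor $O(N)$. The same is true of the codimension in (b), which is
within a factor $O(N)$ of $\dim\cP_N$.

For arbitrary singularities, the theorem places the codimension of the non-superrigid locus between $2^N$ and $4^N$ for large $N$, and we do not determine the exact base.
The loss comes from singular loci of large dimension, which force $k$ to be large and weaken \eqref{eq:upper}.
\end{rmk}

\begin{rmk}
Let $N$ be as in (a), let $1 \le s < 2^N$, and let $V \subset \P^s\times\P^N$ be a general hypersurface of bidegree $(a,N)$ with $a \ge N(s+1)/(N-1)$.
It corresponds to a morphism $\P^s \to \cP_N$, and by Kleiman's transversality theorem the image misses the closed set in (a).
Thus every fiber of $\rho\colon V \to \P^s$ is factorial, terminal, and divisorially canonical, with Picard group generated by the canonical class.
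If $L$ is the pullback of $\O_{\P^N}(1)$ and $C \subset \P^s$ is a curve, then
\[
L^{N-1}\cdot K_V\cdot\rho^{-1}(C) = \big((N-1)a - N(s+1)\big)\deg C \ge 0.
\]
These facts verify the hypotheses of \cite[Theorem~1 and Remark~0.1]{Puk15}. It follows that every birational map from $V$ to a rationally connected fiber space sends
general fibers of $\rho$ into fibers, and in particular $V$ is not rational. This conclusion was obtained in \cite{Puk15} for $s \le \frac12(N-7)(N-6)-6$.
\end{rmk}

\end{document}
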